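\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\orank}{\mathring{\rho}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Tight bounds for on-line vertex ranking of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ranking of a graph labels its vertices with positive integers so that the largest label on each path occurs on it only once. The on-line ranking number is the number of labels needed when the vertices arrive one by one, with their positions in the graph concealed, and must be labeled on arrival. McDonald showed that for the largest tree of maximum degree $k$ and diameter $d$ this number lies between $(k-1)^{\lfloor d/4\rfloor}$ and $6(k-1)^{\lfloor d/3\rfloor}$. We prove that it is at most $12(k-1)^{\lfloor d/4\rfloor}$. We also show, for all $3\le k\le n$, that the greatest on-line ranking number of a tree with at most $n$ vertices and maximum degree at most $k$ is $\Theta\big((kn^2\log\min\{k,2n/k\})^{1/3}\big)$. This proves McDonald's conjectured bound $O((kn)^a)$ with $a<1$, and shows that the least valid exponent is $a=2/3$.
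\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the number of labels needed to rank a tree whose vertices are revealed one at a time.

\begin{definition}
A \emph{ranking} of a finite graph $G$ is an assignment $f$ of positive integer \emph{labels} to its vertices under which every path has exactly one vertex of largest label. The \emph{ranking number} $\rho(G)$ is the least possible value of the largest label in a ranking of $G$.
\end{definition}

Rankings of trees go back to Iyer, Ratliff, and Vijayan \cite{IRV}, and $\rho$ coincides with the tree-depth of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}. An $n$-vertex tree has ranking number $O(\log n)$, but on-line it may require far more labels. Throughout, $\log$ has base $2$, and the constants in asymptotic notation are absolute.

\subsection{The on-line vertex ranking problem}
Two players, Presenter and Ranker, both know a class $\mathcal G$ of graphs. In each round Presenter reveals a new vertex and its edges to earlier vertices. The graph revealed so far must always be isomorphic to an induced subgraph of a member of $\mathcal G$, but Presenter never commits to an embedding. Ranker answers by labeling the new vertex, permanently, so that the revealed graph is ranked. The \emph{on-line ranking number} $\orank(\mathcal G)$ is the least $m$ for which Ranker has a strategy using only the labels $1,\dots,m$. We write $\orank(G)$ for $\orank(\{G\})$.

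Schiermeyer, Tuza, and Voigt \cite{STV} described the graphs with on-line ranking number at most $3$. The parameter has also been studied for paths and cycles \cite{BH,STV}, where it is logarithmic, for complete multipartite graphs \cite{SS}, and for split graphs \cite{BD}. The work closest to ours is that of McDonald \cite{M}. Let $T_{k,d}$ be the largest tree with maximum degree at most $k$ and diameter $d$. For $k\ge3$ and $d\ge0$, he proved \cite[Corollary 2.3 and Theorem 2.7]{M} that
\begin{equation}\label{old}
(k-1)^{\lfloor d/4\rfloor}\le\orank(T_{k,d})\le 6(k-1)^{\lfloor d/3\rfloor}.
\end{equation}
He also conjectured \cite[Conjecture 1.4]{M} that for some constant $a<1$, every $n$-vertex tree $T$ of maximum degree $k$ satisfies $\orank(T)=O((kn)^a)$. We know of no later improvement of \eqref{old} or progress on this conjecture.

\subsection{Our Results}
In Section \ref{sec:kd} we show that the lower bound in \eqref{old} has the correct order, uniformly in both parameters.

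\begin{theorem}\label{kd}
For $k\ge3$ and $d\ge0$,
\[
(k-1)^{\lfloor d/4\rfloor}\le\orank(T_{k,d})\le 12(k-1)^{\lfloor d/4\rfloor}.
\]
When $4$ divides $d$, the factor $12$ may be replaced by $1+13/(k-1)$.
\end{theorem}

For fixed $k$, the on-line ranking number of $T_{k,d}$ thus grows like the square root of its number of vertices. Other trees are harder to rank, and in Section \ref{sec:n} we determine the worst case.

\begin{theorem}\label{nk}
There are absolute constants $c,c'>0$ such that for $3\le k\le n$, the maximum of $\orank(T)$ over all trees $T$ with at most $n$ vertices and maximum degree at most $k$ lies between $c\mu$ and $c'\mu$, where
\[
\mu=\big(kn^2\log\min\{k,2n/k\}\big)^{1/3}.
\]
\end{theorem}

In particular, the maximum has order $n^{2/3}$ for each fixed $k\ge3$. Since $\mu\le(kn)^{2/3}$, and since paths are covered by the case $k=3$, we obtain McDonald's conjecture with the best exponent.

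\begin{corollary}\label{conj}
Every tree $T$ with $n\ge2$ vertices and maximum degree $k$ satisfies $\orank(T)=O((kn)^{2/3})$. The exponent $2/3$ cannot be lowered, even for trees of maximum degree at most $3$.
\end{corollary}

In these statements, as in the conjecture, Ranker knows the tree. We end by showing that this matters: the class of all trees with at most $n$ vertices and maximum degree at most $3$ has on-line ranking number at least $n/4$.

We use three ideas from \cite{M}. On Ranker's side, they are the division of the labels into ranges, with the lowest range reserved for small components, and the use of decreasing labels as a component grows (Algorithms 2.8 and 3.1 there). On Presenter's side, it is the device of revealing many copies of one graph and deciding how to join them only after comparing their largest labels (Theorem 2.1 there).

\section{Strategies for Ranker on trees}\label{sec:kd}
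We give one strategy for all trees of maximum degree at most $k$, where $k\ge3$, and then apply it to $T_{k,d}$. It will be applied again in Section \ref{sec:n}.

\subsection{A strategy for Ranker}
Fix an integer $s\ge0$, and put
\[
Q=(k-2)s+1,\qquad \sigma(t)=\sum_{i=0}^{t-1}(k-1)^i,\qquad g(t)=\min\{Q,\sigma(t)\}.
\]
Let $j\ge1$ be the largest integer with $\sigma(j)\le Q$. Then
\begin{equation}\label{slope}
g(t)\le tQ/j\qquad\text{for all }t\ge1.
\end{equation}
For $t\le j$ this holds because $\sigma(t)/t$ is nondecreasing, and for $t\ge j$ because $g(t)\le Q$.

\begin{definition}
Each vertex is classified on arrival as a separator, a low vertex, or a link. A \emph{cluster} is a component of the revealed forest with the separators deleted. It is \emph{big} if it has more than $s$ vertices and \emph{small} otherwise. A new vertex $v$ is a \emph{separator} if it is adjacent to at least two big clusters. Otherwise, $v$ is \emph{low} if the cluster that now contains it is small, and a \emph{link} if that cluster is big.

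The small clusters adjacent to a link $v$ when it arrives are the \emph{blocks} of $v$. The \emph{bag} of $v$ consists of $v$ and its blocks. Blocks and bags do not change afterward.
\end{definition}

Two big clusters never merge. Each big cluster begins as the bag of one link, which we take as its \emph{root}, and grows by whole bags. Every later link $v$ of the cluster arrives with exactly one neighbor in it. This neighbor belongs to the bag of a link $u$, the \emph{predecessor} of $v$, and we set $t(v)=\dist(u,v)$. If the neighbor is not $u$ itself, then it lies in a block of $u$, and we say that $v$ is \emph{attached} to that block. Thus the path from $v$ to the root passes through at most one block before it reaches $u$.

Each nonroot link $v$ receives a \emph{drop} $\delta(v)\le g(t(v))$. If $t(v)=1$, then $\delta(v)=1$. Otherwise $\delta(v)$ is the largest positive integer at most $g(t(v))$ that is not already the drop of a link attached to the same block.

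\begin{lemma}
The drop $\delta(v)$ always exists.
\end{lemma}
\begin{proof}
Let $v$ be attached to a block $C$ of $u$. At most $(k-2)s+2$ edges leave $C$, and one goes to $u$, so at most $Q$ links are attached to $C$. They all lie in the same branch at $u$, so at most $\sigma(t)$ of them are within distance $t$ of $u$. Hence, for each $x\geq 1$, at most $x$ links $v'$ attached to $C$ satisfy $g(t(v'))\le x$.

Now use the usual parking argument. If $\delta(v)$ does not exist, then for some $x\ge g(t(v))$ the drops $1,\dots,x$ are in use at $C$ while $x+1$ is not. Each of the $x$ links $v'$ holding these drops has $g(t(v'))\le x$, since otherwise it would have taken a larger one. Together with $v$, they contradict the previous paragraph.
\end{proof}

Ranker may declare a link to be a \emph{reset} when it arrives. Roots are always resets; the rule for other links will depend on the application. The remaining links are \emph{ordinary}. Put $\Delta(v)=0$ for a reset $v$, and $\Delta(v)=\Delta(u)+\delta(v)$ for an ordinary link $v$ with predecessor $u$.

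\begin{algorithm}\label{rank}
Let $P$, $R$, and $S$ be nonnegative integers such that, in every play, each link has $\Delta(v)\le P$, each cluster has at most $R$ resets, and there are at most $S$ separators. (None of these quantities depends on the labels.) Label the new vertex $v$ as follows.
\begin{center}
\begin{tabular}{|l|l|}\hline
\textbf{Type of $v$} & \textbf{Label}\\\hline
low vertex & the current size of its cluster\\\hline
ordinary link & $s+P+1-\Delta(v)$\\\hline
$i$th reset of its cluster & $s+P+i$\\\hline
$i$th separator of the game & $s+P+R+i$\\\hline
\end{tabular}
\end{center}
\end{algorithm}

\begin{proposition}\label{valid}
Algorithm \ref{rank} maintains a ranking whose labels are at most $s+P+R+S$.
\end{proposition}
\begin{proof}
The four rows use disjoint ranges of labels, in increasing order. Let $W$ be a path in the revealed forest. If $W$ contains a separator, then its largest label is unique. Otherwise $W$ lies in one cluster, and the same conclusion holds if it contains a reset.

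If all vertices of $W$ are low, let $v$ be the last of them to arrive. The cluster of $v$ at that time properly contained the cluster that any other vertex of $W$ had on arrival. So $v$ alone has the largest label.

In the remaining case, the largest label on $W$ belongs to an ordinary link. An ordinary link has a smaller label than its predecessor, so we need only consider the links of $W$ whose predecessors are not on $W$. Let $x$ be the vertex of $W$ nearest the root. If $x$ is a link, then it is the only such link. If $x$ lies in a block, then all such links are attached to that block. They have the same predecessor and distinct drops, and hence distinct labels.
\end{proof}

\subsection{Upper bound on $\orank(T_{k,d})$}
Interpret $T_{k,d}$ as empty when $d<0$.

\begin{proposition}\label{kdi}
For $k\ge3$ and $d,i\ge0$,
\[
\orank(T_{k,d})\le\Big(1+\frac{d}{\max\{i,1\}}\Big)(k-1)^i+|V(T_{k,d-2i-2})|.
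\]
\end{proposition}
\begin{proof}
Take $s=\sigma(i)$, so that $Q=(k-1)^i$ and $j\ge\max\{i,1\}$. Let the roots be the only resets. Then $R=1$ and $s+R\le Q$. Along the chain of predecessors from a link to its root, the distances $t(\cdot)$ sum to at most $d$. By \eqref{slope}, we may take $P=\lfloor dQ/j\rfloor$.

Embed the revealed forest in $T_{k,d}$. If $v$ is within distance $i$ of a leaf, then all but at most one of the components of $T_{k,d}-v$ have at most $\sigma(i)$ vertices, so $v$ is not a separator. The other vertices form a copy of $T_{k,d-2i-2}$, whose order we may therefore take as $S$. Now apply Proposition \ref{valid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kd}]
The lower bound is McDonald's, from \eqref{old}. For the upper bound take $i=\lfloor d/4\rfloor$ in Proposition \ref{kdi}. Then $d/\max\{i,1\}\le7$ and $d-2i-2\le2i+1$, while $|V(T_{k,2i+1})|=2\sigma(i+1)\le4(k-1)^i$. The total is at most $12(k-1)^i$.

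The last assertion is trivial for $d=0$. If $d=4r$ with $r\ge1$, take $i=r-1$. The first term is at most $9(k-1)^{r-1}$, and the second is
\[
|V(T_{k,2r})|=(k-1)^r+2\sigma(r)\le(k-1)^r+4(k-1)^{r-1}.\qedhere
\]
\end{proof}

\section{Trees with a given number of vertices}\label{sec:n}
We now prove the two bounds of Theorem \ref{nk}. Fix $3\le k\le n$ and write
\[
N=n/k,\qquad\lambda=\log\min\{k,2N\},\qquad\mu=kN^{2/3}\lambda^{1/3}.
\]

\subsection{A strategy for Presenter}
McDonald \cite[Section 2.1]{M} showed that the tree obtained by subdividing each edge of $K_{1,a}$ once has on-line ranking number at least $a+1$. Taking $a=\lfloor(k-1)/2\rfloor$ gives the lower bound of Theorem \ref{nk} when $N$ is bounded. We therefore assume that $N$ exceeds a sufficiently large absolute constant.

Presenter will first reveal many copies of a small tree $F$, called pieces. Presenter then grows a long tree in stages, keeping many of its newest vertices connected through labels at most some threshold $t$. Each stage attaches some pieces. In response Ranker must either spend many labels above $t$, which cannot be spent again, or let Presenter lower $t$ by a comparable amount. Ranker can make a few stages use extra space. Presenter handles these by choosing afterward where in the host tree the play began.

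Let $\varepsilon\in(0,1]$ be an absolute constant, to be fixed in Lemma \ref{size}. Let $b$, $m$, $s$, and $E$ be the largest powers of $2$ not exceeding
\[
k-1,\qquad\varepsilon\mu,\qquad(N/\lambda)^{1/3},\qquad\tfrac18\log N,
\]
respectively, and set
\[
q=bs,\qquad D=\frac{16m}{q},\qquad w=\frac{8m}{bE},\qquad K=16E,\qquad M=Kw=\frac{128m}{b}.
\]
Note that $b\ge\max\{2,k/2\}$. For large $N$, all these numbers are integers and powers of $2$, and
\[
q\ge8,\qquad s\le w\le M\le N,\qquad D\ge N^{1/4},\qquad 1\le E\le\tfrac12\log D.
\]
Finally, put
\[
\gamma=\lceil\log_b s\rceil,\qquad h=\gamma+2+\lceil\log_bM\rceil,\qquad w_i=\max\{w,Mb^{i-h}\}\quad(0\le i\le h).
\]
Thus $w_0=w$, $w_h=M$, and $w_i\le bw_{i-1}$. Our goal is a tree on which Presenter can force a label greater than $m$.

The first lemma is a weighted analogue of the existence of small sets containing a translate of every set of a given size; see Alon, Bukh, and Sudakov \cite{ABS}.

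\begin{lemma}\label{shift}
There are nonnegative integers $x_1,\dots,x_{2D}$ with sum at most $4D$ and the following property. Whenever $e_1,\dots,e_D$ are nonnegative integers with sum at most $E$, some $\tau\in\{0,\dots,D-1\}$ satisfies $e_i\le x_{\tau+i}$ for all $i$.
\end{lemma}
\begin{proof}
Choose the $x_i$ independently with $\Pr(x_i\ge e)=2^{-e}$ for integers $e\ge0$. Each has mean $1$, so their sum exceeds $4D$ with probability at most $1/2$.

Fix $(e_i)$. Each $\tau$ works with probability at least $2^{-E}$. The support of $(e_i)$ has at most $E$ elements, so we can greedily choose at least $D/E^2$ values of $\tau$ giving pairwise disjoint translates of it. These values work independently. Hence the probability that no $\tau$ works is at most $\exp(-2^{-E}D/E^2)\le\exp(-\sqrt D/E^2)$. There are at most $(D+1)^E$ sequences $(e_i)$, and $(D+1)^E\exp(-\sqrt D/E^2)<1/2$ for large $D$.
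\end{proof}

We next build the host tree. Let $\mathbb B$ be the infinite rooted $b$-ary tree whose level $i$ consists of the binary strings of length $i\log b$, in lexicographic order. The parent of a string is obtained by deleting its last $\log b$ bits. A \emph{window} is the set of all vertices in one level having a given prefix, where the prefix may have any length. The children of a window form a window. So do the first $y$ vertices of a window, for any power of two $y$ not exceeding its size.

Let $F$ be the rooted tree consisting of the first $s$ vertices in level $\gamma$ and their ancestors. It has at most $2s$ vertices. For $p\ge1$, let $X_p$ consist of the first $M$ vertices in level $ph$. Divide $X_p$ into $K$ consecutive windows of size $w$, called \emph{cells}.

\begin{definition}
The \emph{kit} of a cell $Z$ is the union of the following subsets of $\mathbb B$:
\begin{enumerate}
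\item for $1\le i\le h$, the first $bw_{i-1}$ descendants of $Z$ lying $i$ levels below $Z$;
\item for each $z$ among the first $q$ children of $Z$, the copy of $F$ obtained by prefixing the first child of $z$ to every string of $F$.
\end{enumerate}
For nonnegative integers $y_1,\dots,y_p$, let $H(y_1,\dots,y_p)$ consist of $X_1$, its ancestors, and the kits of the first $\min\{K,8(y_i+2)\}$ cells of $X_i$ for $1\le i\le p$.
\end{definition}

The kit of the first cell of $X_i$ contains $X_{i+1}$, and $H(y_1,\dots,y_p)$ is a subtree of $\mathbb B$ containing the root. Let the \emph{store} be a path with $2qD$ vertices, each joined to the root of its own copy of $F$. Form $T$ by joining an end of this path to the root of $H(x_1,\dots,x_{2D})$, where the $x_i$ come from Lemma \ref{shift}.

\begin{lemma}\label{size}
If $\varepsilon$ is small enough, then $T$ has at most $n$ vertices and maximum degree at most $k$.
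\end{lemma}
\begin{proof}
All degrees are at most $b+1\le k$. A kit has at most $hbw+2M+2qs$ vertices, and there are at most $\sum_i 8(x_i+2)\le64D$ kits. The set $X_1$ and its ancestors contribute at most $2M+h$ vertices, and the store at most $2qD(2s+1)$. Hence $|V(T)|=O(D(hbw+M+qs))$.

Since $h=O(1+\log N/\log k)$, we have $h/E=O(1/\log N+1/\log k)=O(1/\lambda)$. Therefore $hbw=8hm/E=O(\mu/\lambda)$. Also $M=O(\mu/k)=O(\mu/\lambda)$ and $qs\le k(N/\lambda)^{2/3}=\mu/\lambda$. As $D=O(\varepsilon N^{1/3}\lambda^{2/3})$, we get $|V(T)|=O(\varepsilon kN)=O(\varepsilon n)$, with a constant independent of $\varepsilon$.
\end{proof}

Presenter stops as soon as a label exceeds $m$, so in what follows all labels already assigned are at most $m$. Presenter begins by revealing $2qD$ disjoint copies of $F$, the \emph{pieces}, and ordering them by largest label. Call the first $qD$ \emph{light} and the rest \emph{heavy}, and let $\ell$ be the largest label on a light piece. Every heavy piece has a label at least $\ell$.

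Next Presenter reveals a new component, the \emph{main tree}, consisting of $X_1$ and its ancestors, from the root down. Presenter privately keeps a placement of the main tree in $\mathbb B$ and may change it by automorphisms of $\mathbb B$. Positions used by the placement are \emph{occupied}. A window is \emph{fresh} if its vertices are occupied and none of their children is.

Suppose that the vertices of a fresh window $X$ carry real weights. Let $u$ be a string that extends or equals the prefix of $X$ and is shorter than the strings of $X$. Flipping the bit after $u$, in every longer string beginning with $u$, is an automorphism of $\mathbb B$. It preserves the occupied set because $X$ is fresh. By such flips Presenter can put the half of $X$ with greater average weight first, then do the same within that half, and so on. We call this \emph{sorting} $X$. Afterward, every initial segment of $X$ whose size is a power of $2$ has average weight at least that of $X$. Only strings with the prefix of $X$ have moved.

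To \emph{advance} a fresh window $X$ to size $y$, where $y\le b|X|$ is a power of $2$, Presenter reveals all children of $X$, sorts them by specified weights, and replaces $X$ by the first $y$ of them. The new window is again fresh.

Presenter also keeps a \emph{threshold} $t\ge\ell$ and a component $C$ of the subgraph of the main tree induced by the labels at most $t$. Vertices of $C$ are \emph{live}. Initially $t=m$ and $C$ is the whole main tree. While $t$ is unchanged, $C$ grows along with the main tree; vertices already in the main tree do not change status, since the graph is a forest. A cell is \emph{rich} if at least a quarter of its vertices are live. Presenter can make two kinds of attempts at a fresh rich cell $Z$.

\medskip\noindent\emph{Plain attempt.}
Give each vertex in or below $Z$ weight $1$ if it is live, weight $-1$ if it is not live but descends from a live vertex of $Z$, and weight $0$ otherwise. Advance $Z$ successively to sizes $w_1,\dots,w_h$. The attempt \emph{succeeds} if at least half of the last window is live, and \emph{fails} otherwise.

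\medskip\noindent\emph{Piece attempt.}
Sort $Z$ with weight $1$ on live vertices and $0$ on the others. Reveal the $q$ children of its first $s$ vertices, making each child adjacent also to the root of its own unused piece, placed as in the kit. Use light pieces if $t>\ell$ and heavy pieces if $t=\ell$. At least $q/4$ of the new children have live parents. If $t=\ell$, or if none of these $q$ children is live, the attempt \emph{fails}.

Otherwise, choose a live one. All $q$ children carry identical pieces, so by flipping some of the $\log q$ bits that distinguish them we may make the chosen child first without changing the occupied set. Put $t'=\max\{\ell,t-q/4\}$. Let $C'\subseteq C$ be the component, in the subgraph induced by labels at most $t'$, that contains the piece of the chosen child; it too grows with the main tree. The last level of this piece is a fresh window of size $s$, lying $\gamma+2$ levels below $Z$. With weight $1$ on $C'$ and $0$ elsewhere, advance it successively to sizes
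\[
\min\{w_i,\,sb^{i-\gamma-2}\}\qquad(i=\gamma+3,\dots,h).
\]
If at least half of the last window lies in $C'$, the attempt \emph{succeeds}, and $(t,C)$ is replaced by $(t',C')$. Otherwise it \emph{fails}, and $t$ and $C$ are kept.

\medskip
Either attempt occupies new positions only in the kit of $Z$. A successful one ends with a fresh window that is at least half live, namely the first $M$ descendants of $Z$ lying $h$ levels below it.

\begin{algorithm}\label{present}
For $p=1,\dots,D$, play stage $p$ as follows. The window $X_p$ is fresh and at least half live. Sort it with weight $1$ on live vertices and $0$ on the others. Make a piece attempt at its first rich cell. If that fails, make plain attempts at the following rich cells, in order, until one succeeds. Finally, change the placement so that the last window of the successful attempt is $X_{p+1}$.
\end{algorithm}

We will check that this can be carried out inside $T$. Call a vertex a \emph{blocker} if at some time it has a live neighbor and a label exceeding the current threshold.

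\begin{lemma}\label{block}
There are at most $m$ blockers in the entire game.
\end{lemma}
\begin{proof}
Suppose $x$ becomes a blocker for the pair $(t,C)$, and $y\ne x$ becomes one at the same time or later. Every later live vertex is connected to $C$ through labels at most $t$. So all internal vertices of the $x,y$-path have labels at most $t<f(x)$, which forces $f(x)\ne f(y)$.
\end{proof}

\begin{lemma}\label{fail}
Among the vertices that it adds to the main tree, a failed plain attempt has at least $m/E$ blockers, and a failed piece attempt has at least $q/8$.
\end{lemma}
\begin{proof}
In a plain attempt, the average weight starts at $1/4$ or more. Each child has the weight of its parent, except that a blocker has weight smaller by $2$. Each advance reveals at least $bw$ children, and passing to the initial segment does not lower the average. If there are fewer than $bw/8=m/E$ blockers, the last window therefore has positive average weight. Since $M\le b^h$, that window descends from a single vertex of $Z$. This vertex must be live, so all weights in the window are $\pm1$. More than half of the window is then live, and the attempt succeeds.

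Consider a piece attempt with $t=\ell$. At least $q/4$ of the new children have live parents. The subtree formed by such a child and its heavy piece either contains a blocker, or is entirely live and contains the label $\ell$. The latter happens at most once, since the connected graph $C$ has no label above $\ell$. This gives at least $q/4-1\ge q/8$ blockers.

If $t>\ell$ and none of the $q$ children is live, then those with live parents are blockers, and there are at least $q/4$ of them.

In the remaining case, the proportion of the current window lying in $C'$ falls from $1$ to below $1/2$. Each advance reveals at least $bs=q$ children. Hence more than $q/2$ new vertices have a parent in $C'$ and a label exceeding $t'$. Their labels are distinct, because they are joined through $C'$. At most $t-t'\le q/4$ of these labels are at most $t$, and the other vertices are blockers.
\end{proof}

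\begin{lemma}\label{legal}
Presenter can follow Algorithm \ref{present} as long as no label exceeds $m$, and the revealed forest is always isomorphic to an induced subgraph of $T$.
\end{lemma}
\begin{proof}
Each stage uses $q$ pieces, so there are enough of each kind. At any moment, let $e_i$ be the number of plain attempts that have failed in stage $i$, with $e_i=0$ for future stages. Lemmas \ref{block} and \ref{fail} give $\sum_i e_i\le E$. We show by induction that stage $p$ can be played, and that during it the main tree lies in $H(e_1,\dots,e_p)$.

Suppose the $a$th attempt of stage $p$ is to begin. Then $a\le e_p+2\le E+2\le K/4$. Let $A$ be the least power of $2$ with $A\ge4a$, so $A\le\min\{K,8(e_p+2)\}$. Since $X_p$ was sorted, at least half of the vertices in its first $A$ cells are live. At least $A/4\ge a$ of these cells must then be rich. Thus the $a$th rich cell exists, and its kit lies in $H(e_1,\dots,e_p)$. It is fresh, since attempts at other cells have not affected it.

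Suppose this attempt succeeds. The cells are indexed by the $\log K$ bits following the prefix of $X_p$. In every string with that prefix, flip those of these bits, where present, in which the index of the successful cell has a $1$. This automorphism preserves the set occupied before the stage, since $X_p$ was then fresh. It permutes the first $A$ cells together with their kits, and it moves the successful cell to the first position. So it keeps the main tree inside $H(e_1,\dots,e_p)$ and takes the last window to $X_{p+1}$. This completes the induction.

Now take $\tau$ from Lemma \ref{shift} for the current sequence $(e_i)$. Prefixing $\tau h\log b$ zeros to every string takes $X_i$ to $X_{\tau+i}$, and so embeds $H(e_1,\dots,e_D)$ in $H(x_1,\dots,x_{2D})$. Place the unused pieces, or the parts of them revealed so far, in the copies of $F$ in the store. These copies have no edges to each other or to $H(x_1,\dots,x_{2D})$, so the embedding is induced.
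\end{proof}

\begin{proposition}\label{lower}
The tree $T$ satisfies $\orank(T)>m\ge\varepsilon\mu/2$.
\end{proposition}
\begin{proof}
If no label ever exceeds $m$, then Presenter completes all $D$ stages by Lemma \ref{legal}, and so makes $D=16m/q$ piece attempts. At most $8m/q$ of them fail, by Lemmas \ref{block} and \ref{fail}. Each success lowers the threshold by $q/4$ or brings it to $\ell$, after which none succeeds. So at most $4m/q$ succeed, a contradiction.
\end{proof}

\subsection{A strategy for Ranker}
Now let $T$ be any tree with at most $n$ vertices and maximum degree at most $k$. We return to the notation of Section \ref{sec:kd}. As $T$ may have large diameter, Ranker needs resets to keep $\Delta$ small. In the manner of Baker's shifting technique \cite{B}, we place them according to a sparsely populated residue class of depths. Ranker does not know where the root of a cluster lies in $T$, but a short list of classes serves all possible roots.

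\begin{lemma}\label{residue}
For each integer $L\ge2$ there is a set $I$ of at most $4\log L+3$ residues modulo $L$ with the following property. For every $r\in V(T)$, there is $i\in I$ such that at most $4n/L$ vertices $z$ satisfy $\dist(r,z)\equiv i\pmod L$.
\end{lemma}
\begin{proof}
We may assume $|V(T)|>n/L$. Root $T$. As long as possible, choose a lowest vertex whose remaining subtree has more than $n/L$ vertices, put it in a set $Y$, and delete that subtree. Then $1\le|Y|<L$, and every component of $T-Y$ has at most $n/L$ vertices. Add to $Y$ the vertices of degree at least $3$ in the smallest subtree containing $Y$. Now $|Y|\le2L$, and each component of $T-Y$ has one or two neighbors in $Y$.

The \emph{type} of $r\notin Y$ is the set of pairs $(y,\dist(r,y)\bmod L)$, where $y$ ranges over the neighbors of the component containing $r$. The type of $r\in Y$ is $\{(r,0)\}$. There are at most $4L^4$ types. Let $r$ and $r'$ have the same type, and let $z$ lie in no component of $T-Y$ containing either of them. Then the paths from $r$ and $r'$ to $z$ pass through a common vertex $y$ named in the type. (If the type has two pairs, $r$ and $r'$ lie in the same component.) Hence $\dist(r,z)\equiv\dist(r',z)\pmod L$ for all but at most $2n/L$ vertices $z$.

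Choose a representative of each type. Say that a residue $i$ \emph{serves} a representative if at most $2n/L$ vertices have distance congruent to $i$ from it. Each representative is served by at least half of the residues. So among any collection of representatives, at least half are served by a single residue. Choosing greedily, we serve them all with at most $\log(4L^4)+1$ residues. By the previous paragraph, these residues have the required property.
\end{proof}

\begin{proposition}\label{general}
For integers $s\ge1$ and $L\ge2$, with $Q$ and $j$ as in Section \ref{sec:kd},
\[
\orank(T)\le s+Q\Big(1+\frac Lj\Big)+1+\frac{4n(4\log L+3)}{L}+\frac ns.
\]
\end{proposition}
\begin{proof}
Take $I$ from Lemma \ref{residue}, and measure depth in each big cluster from its root. Declare a new nonroot link a reset if, for some $i\in I$, its bag contains a vertex of depth congruent to $i$, and its cluster, including this bag, has at most $4n/L$ such vertices. Each $i$ causes at most $4n/L$ resets in a cluster, so we may take $R=1+\lfloor4n|I|/L\rfloor$.

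Let $v$ be an ordinary link, and let $u_0,u_1,\dots,u_p=v$ be its chain of predecessors, beginning at the nearest reset $u_0$. Embedding the revealed forest in $T$ and applying Lemma \ref{residue} to the root, we find $i\in I$ for which this cluster has never had more than $4n/L$ vertices of depth congruent to $i$. The bags of the ordinary links $u_1,\dots,u_p$ therefore contain no such vertex. These bags contain the $u_1,v$-path, whose depths are consecutive, so $\dist(u_1,v)<L$. By \eqref{slope},
\[
\Delta(v)\le\delta(u_1)+\dist(u_1,v)\,Q/j\le Q(1+L/j).
\]
Thus we may take $P=\lfloor Q(1+L/j)\rfloor$.

There are at most $n/s$ big clusters. Contracting each to a vertex gives a forest in which every separator is adjacent to at least two contracted vertices. Counting edges shows that there are no more separators than big clusters. Take $S=\lfloor n/s\rfloor$ and apply Proposition \ref{valid}.
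\end{proof}

\begin{proof}[Proof of Theorem \ref{nk}]
The lower bound follows from Lemma \ref{size} and Proposition \ref{lower} for large $N$, and from the subdivided star otherwise. For the upper bound, apply Proposition \ref{general} with
\[
s=\lceil(N/\lambda)^{1/3}\rceil,\qquad L=2s\lceil\log(2N)\rceil.
\]
Since $N\ge1$ and $1\le\lambda\le\log(2N)$, we have $s=\Theta((N/\lambda)^{1/3})$, $\log(2s)=\Theta(\log(2N))$, and $\log L=O(\log(2N))$. The last three terms of the bound are therefore $O(n/s)=O(\mu)$.

From $\sigma(j+1)>Q$ we get $k^{j+1}>s$, so $k^{3j}\ge2s$ and $\log(2N)/j=O(\log k)$. Also $\log(2N)/j\le\log(2N)$. Together these give $L/j=O(s\lambda)$. As $Q\le ks$, the first two terms are $O(ks^2\lambda)=O(\mu)$.
\end{proof}

\subsection{Unknown trees}
Ranker used knowledge of $T$ to choose the set $I$. No sublinear bound is possible from the order and maximum degree alone.

\begin{proposition}
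The class of all trees with at most $n$ vertices and maximum degree at most $3$ has on-line ranking number at least $n/4$.
\end{proposition}
\begin{proof}
Presenter reveals a root and then, $\lfloor(n-1)/2\rfloor$ times, \emph{expands} a childless vertex of least label by giving it two children. At the end there are at least $n/2$ childless vertices. It suffices to show that each label $\ell$ occurs on at most two of them.

If no expanded vertex has a label above $\ell$, then $\ell$ occurs at most once on them, since the internal vertices of any path have been expanded. Otherwise, let $v$ be the last expanded vertex with $f(v)>\ell$. When $v$ was chosen, all other childless vertices had labels above $\ell$, so none of them was expanded later. Every childless vertex labeled $\ell$ is therefore a descendant of $v$. All expanded proper descendants of $v$ have labels at most $\ell$, so each of the two branches below $v$ contains at most one childless vertex labeled $\ell$.
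\end{proof}

\end{document}
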